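\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Products of three involutions]{Products of three involutions in finite simple groups of Lie type}
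\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The involution width of a non-abelian finite simple group is the least $k$ such that every element is a product of at most $k$ involutions. It is known to be at most $4$, and the groups of width $2$ are known. We determine the width of the simple classical groups over $\F_q$ for all $q>5$, and of all but finitely many exceptional groups of Lie type. Leaving aside $\PSU(3,q)$, whose class products were already known, the groups of width $4$ among these are precisely $\PSL(n,q)$ with $n\geq5$ and $q-1\nmid 4n/\gcd(2,n)$, and $\PSU(n,q)$ with $n\geq5$ and $q+1\nmid \gcd(2,n)n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field. M. Wonenburger \cite{Wo} and D. Djokovi\'c \cite{Dj} proved that an element of $\GL(V)$ which is conjugate to its inverse is a product of two involutions. W. Gustafson, P. Halmos, and H. Radjavi \cite{GHR} proved that any element of determinant $\pm1$ is a product of four. Products of three involutions are much less well understood. C. Ballantine \cite{Ba} showed that a large eigenspace can be an obstruction, and F. Kn\"uppel and K. Nielsen \cite{KN} took up the same questions inside $\SL(V)$.

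For a non-abelian finite simple group $G$, the \emph{involution width} is the least $k$ such that every element of $G$ is a product of at most $k$ involutions of $G$. The groups of width $2$ are the strongly real ones. They were classified through the work of P. H. Tiep and A. E. Zalesski \cite{TZ}, J. R\"am\"o \cite{Ra}, and E. P. Vdovin and A. A. Gal$'$t \cite{VG}. J. Kim, S. Trefethen, and C. R. Vinroot \cite{KTV} study simple orthogonal groups outside this list, and show that even a real element may fail to be a product of two involutions. One is led to ask how many involutions are needed when two are not enough. A. Malcolm \cite{Ma} proved that four always suffice. He also showed that three suffice in several families, including the alternating groups, and that some linear and unitary groups need four. What remains is to decide between $3$ and $4$.

In this paper we make this decision for the classical groups over $\F_q$ with $q>5$, in every rank, and for all but finitely many exceptional groups. We leave aside $\PSU(3,q)$, where products of conjugacy classes were completely determined by S. Orevkov \cite{Or}. Among the other groups just mentioned, we prove that the width is $4$ exactly for
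\[
\PSL(n,q)\ \text{ with } n\geq5,\ q-1\nmid \frac{4n}{\gcd(2,n)},
\]
and
\[
\PSU(n,q)\ \text{ with } n\geq5,\ q+1\nmid \gcd(2,n)\,n.
\]
The necessity of four involutions in these groups is seen on a homology, as in \cite{Ba}, or on a transvection. The main work is to show that there is no other obstruction.

The method is to find a parabolic subgroup $P$ which the given element $g$ moves to an opposite one. If an involution $c$ interchanges the two, then $cg\in P$, and we choose $c$ so that $cg$ is a product of two involutions. This is in the spirit of the Gauss decompositions used by A. Sourour \cite{So} and by E. Ellers and N. Gordeev \cite{EG}. For orthogonal groups in odd characteristic the bound $3$ is due to Kn\"uppel and G. Thomsen \cite{KT}. We claim no novelty for those groups, for the symplectic groups, or for the groups of very small rank, and give short proofs so that the statement is complete.

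Section \ref{basic} fixes notation. In Section \ref{typeA} we prove the lower bounds in Proposition \ref{lower}, and determine the width of the linear and unitary groups in Theorem \ref{mainA}. Section \ref{SpO} treats the symplectic and orthogonal groups. In Section \ref{Exc} we prove that all but finitely many exceptional groups have width at most $3$, collect the results in Theorem \ref{main}, and say which cases are left open.

\section{Finite classical groups}\label{basic}

Throughout, the identity counts as an involution. Let $q$ be a prime power and $\ep=\pm$. If $\ep=+$, let $V=\F_q^n$ and $\Gamma=\GL(V)$. If $\ep=-$, let $V=\F_{q^2}^n$ carry a non-degenerate Hermitian form $h$, linear in the first variable, and let $\Gamma=\GU(V)$. We write $\Gamma=\GL^\ep(n,q)$ and $\bar\lambda=\lambda^q$. When there is a form, a direct sum of isometries is understood to be orthogonal. Similar elements of $\Gamma$ are conjugate in $\Gamma$, by \cite{Wall}.

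The scalars in $\Gamma$ form a cyclic group $\mu$ of order $q-\ep$. An element $g\in\Gamma$ represents an element of $\PSL^\ep(n,q)$ if and only if $\det g\in\mu^n$.

We call $s\in\Gamma$ \emph{skew} if $s^2=-1$. For $q$ even, this just means that $s$ is an involution. For $q$ odd, the group $\SL^\ep(2,q)\cong\Sp(2,q)$ contains a quaternion group of order $8$. So if $n$ or $q$ is even, there are skew elements of determinant $1$ with
\begin{equation}\label{quat}
s_1s_2=s_3 .
\end{equation}
In particular, $1$ and $-1$ are then products of three skew elements of determinant $1$.

\begin{lemma}\label{twoskew}
Let $A\in\GL(m,q)$. Then $A\oplus A^{-\top}$ is a product of two skew elements of $\Sp(2m,q)$. Any $x\in\Gamma$ similar to $A\oplus A^{-1}$ is a product of two skew elements of $\Gamma$ of determinant $1$.
\end{lemma}
\begin{proof}
By a theorem of Frobenius, $A=S_1S_2$ with $S_1,S_2$ symmetric. Then
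\[
A\oplus A^{-\top}=\begin{pmatrix}0&S_1\\-S_1^{-1}&0\end{pmatrix}\begin{pmatrix}0&-S_2^{-1}\\S_2&0\end{pmatrix}.
\]
The second statement follows, since $\Sp(2m,q)\leq\SL^\ep(2m,q)$ and $x$ is conjugate to $A\oplus A^{-\top}$ in $\Gamma$.
\end{proof}

We need one fact about pairs of Hermitian forms.

\begin{lemma}\label{pencil}
Let $H_0,H_1$ be Hermitian forms on an $\F_{q^2}$-space, such that $H_1(v,v)=0$ implies $H_0(v,v)=0$. Then $H_0$ is zero on the radical of $H_1$. If $H_1$ does not have rank $1$, then $H_0\in\F_qH_1$.
\end{lemma}
\begin{proof}
The first statement is clear, and it gives the second in rank $0$. Let $e_1,\dots,e_r$, with $r\geq2$, be $H_1$-orthonormal and span a complement to the radical. Put $a_{ij}=H_0(e_i,e_j)$. For $i\neq j$ and each of the $q+1$ solutions of $\lambda\bar\lambda=-1$, the vector $e_i+\lambda e_j$ is isotropic, so that
\[
a_{ji}\lambda^2+(a_{ii}-a_{jj})\lambda-a_{ij}=0.
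\]
Thus $a_{ij}=0$ and $a_{ii}=a_{jj}$. Adding multiples of a vector $u$ of the radical to $e_i+\lambda e_j$ shows that $H_0(e_i,u)=0$. Hence $H_0=a_{11}H_1$.
\end{proof}

Fix $\eta\in\F_{q^2}\setminus\F_q$. Every sesquilinear form can be written as $H_0+\eta H_1$ with $H_0,H_1$ Hermitian. Applying Lemma \ref{pencil} to $h$ and the two components of $h(gu,w)$, we see that for non-scalar $g\in\GU(V)$ there is an isotropic $v$ with $h(gv,v)\neq0$.

\section{Linear and unitary groups}\label{typeA}

\subsection{Preliminary results}

We use the following known theorems. The first is the main result of Malcolm \cite{Ma}.

\begin{theorem}\label{Malcolm}
Every non-abelian finite simple group has involution width at most $4$.
\end{theorem}

The next is due to Wonenburger \cite{Wo} and Djokovi\'c \cite{Dj}.

\begin{theorem}\label{WD}
An invertible matrix over a field which is similar to its inverse is a product of two involutions.
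\end{theorem}

Part (i) of the following is due to Sourour \cite{So}, and part (ii) is a special case of the theorem of A. Lev \cite{Lev} on products of cyclic classes.

\begin{theorem}\label{SL}
Let $B\in\GL(m,q)$ be non-scalar.
\begin{enumerate}
\item[(i)] If $\alpha_j,\beta_j\in\F_q$ and $\prod_{j=1}^m\alpha_j\beta_j=\det B$, then $B=AA'$, where $A$ has eigenvalues $\alpha_j$ and $A'$ has eigenvalues $\beta_j$.
\item[(ii)] If $q\geq4$, $m\geq3$, $\det B=1$, and $y\in\F_q^\times$, then $B=AA'$, where $A$ and $A'$ are similar to single Jordan blocks with eigenvalues $y$ and $y^{-1}$.
\end{enumerate}
\end{theorem}

We next describe the decomposition of $V$ on which this section is based. A \emph{frame} of size $m$ for $g\in\Gamma$ is a pair of subspaces $(W,V_0)$ with $\dim W=m$ and
\[
V=W\oplus V_0\oplus gW,\qquad gV_0\subseteq V_0\oplus gW.
\]
If $\ep=-$, we also require that $W$ is totally isotropic and $V_0=(W\oplus gW)^\perp$. The \emph{core} of the frame is the element $g_0\in\GL^\ep(V_0)$ defined by $g_0u\equiv gu\pmod{gW}$. If $V_0=0$, we regard the core as being $1$.

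Take a basis of $W$, a basis of $V_0$, and the image under $g$ of the first basis. Then $g$ has the form below. For $\gamma\in\mu$, $A\in\GL(W)$, and $c_0\in\GL^\ep(V_0)$ with $c_0^2=\gamma$, we define $c$ by
\begin{equation}\label{gc}
g=\begin{pmatrix}0&0&B\\0&g_0&\rho\\I&*&*\end{pmatrix},\qquad
c=\begin{pmatrix}0&0&A\\0&c_0&0\\ \gamma A^{-1}&0&0\end{pmatrix}.
\end{equation}
We have $c^2=\gamma$, $\det c=(-\gamma)^m\det c_0$, $\det g=(-1)^m\det B\det g_0$, and
\begin{equation}\label{cg}
cg=\begin{pmatrix}A&*&*\\0&c_0g_0&c_0\rho\\0&0&\gamma A^{-1}B\end{pmatrix}.
\end{equation}

A \emph{pivot} for $g$ is a pair $(v,f)\in V\times V^*$ with $f(v)=0$, $f(gv)\neq0$, and $f(g^{-1}v)\neq0$. If there is a form, we require $f=h(\cdot,v)$, so that a pivot is an isotropic vector with $h(gv,v)\neq0$. A pivot gives the frame $(\langle v\rangle,V')$, where $V'=\ker f\cap g(\ker f)$, and we denote its core by $g'$.

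If $(W',V_0)$ is a frame for $g'$, then $(\langle v\rangle\oplus W',V_0)$ is a frame for $g$ with the same core. Conversely, suppose that $\ep=-$, that $(W,V_0)$ is a frame for $g$, and that $v\in W$ is a pivot. Then $W'=W\cap V'$ is a hyperplane of $W$, and $gW=\langle gv\rangle\oplus g'W'$. So $(W',V_0)$ is a frame for $g'$ with the same core.

For $z\in\mu$ put $d_z(g)=\dim\ker(g-z)$, and let
\[
m(g)=\min\Big(\lfloor n/2\rfloor,\ \min_{z\in\mu}\rk(g-z)\Big).
\]

\begin{lemma}\label{frame}
Let $q>5$. Every $g\in\Gamma$ has a frame of size $m=m(g)$ whose core is scalar. If $\rk(g-z)=m<n/2$, then this core is $z$.
\end{lemma}
\begin{proof}
Let $(v,f)$ be a pivot. Projection onto $V'$ along $v$ identifies the space $\{u\in\ker f\mid (g-z)u\in\langle v\rangle\}$ with $\ker(g'-z)$. Therefore
\begin{equation}\label{mult}
d_z(g)-1\leq d_z(g')\leq d_z(g)+1,
\end{equation}
and $d_z(g')=d_z(g)-1$ provided that
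\begin{equation}\label{generic}
v\notin(g-z)V\quad\text{and}\quad f(\ker(g-z))\neq0.
\end{equation}

If $m=0$, then $g$ is scalar. If $m>0$, it is enough to find a pivot with $m(g')=m-1$ and apply induction. Call $z\in\mu$ \emph{critical} if $n\geq3$ and $d_z(g)\geq n-m-1$. As $n-m-1\geq n/4$ for $n\geq3$, there are at most four critical values. Choose an eigenvector $u_z$ for each. Since $d_z(g)\leq n-m$ for all $z$, any pivot satisfying \eqref{generic} for the critical values has $m(g')=m-1$, by \eqref{mult}.

Suppose $\ep=-$. Since $(g-z)V=\ker(g-z)^\perp$, we want an isotropic $v$ with $h(gv,v)\neq0$ and $h(v,u_z)\neq0$ for all critical $z$. Each of these conditions holds for some isotropic vector. Suppose $v_1$ satisfies some of them and $v_2$ satisfies another. Rescale $v_2$ so that $h(v_1,v_2)$ has trace zero. Then $sv_1+tv_2$ is isotropic for all $s,t\in\F_q$. The conditions in question fail for at most $2+4$ of the $q+1$ ratios $(s:t)$, so they hold together for some ratio. Repeating this gives $v$.

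Suppose $\ep=+$. The same argument gives a vector $v$ which is not an eigenvector and lies outside $(g-z)V$ for all critical $z$. None of $gv$, $g^{-1}v$, $u_z$ lies in $\langle v\rangle$. An $\F_q$-space is not a union of six proper subspaces, so some $f$ vanishes on $v$ and on none of these vectors.

Finally, if $\rk(g-z)=m<n/2$, then \eqref{mult} shows that $z$ is an eigenvalue of the core.
\end{proof}

\subsection{Width results}

We first give the obstructions, which hold for all $q$.

\begin{proposition}\label{lower}
Let $n\geq5$, and suppose that $\PSL^\ep(n,q)$ has involution width at most $3$. If $\ep=+$, then $q-1$ divides $4n/\gcd(2,n)$. If $\ep=-$, then $q+1$ divides $\gcd(2,n)n$.
\end{proposition}
\begin{proof}
Let $g\in\Gamma$ with $\det g\in\mu^n$ and $\rk(g-1)\leq1$. Write $g=abc$, where $a,b,c\in\Gamma$ have scalar squares $\alpha,\beta,\gamma$, and put $\kappa=\alpha\beta\gamma$. The element $x=ab=gc^{-1}$ is conjugate to $ba=\alpha\beta x^{-1}$. The space $\ker(g-1)\cap c\ker(g-1)$ is $c$-invariant, and $x=c^{-1}$ on it. So $\gamma^{-1}$ is an eigenvalue of $x^2$ of multiplicity at least $n-2>n/2$. The same is then true of $(\alpha\beta)^2\gamma$, and so
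\begin{equation}\label{kappa}
\kappa^2=1,\qquad (\det g)^2=\kappa^n.
\end{equation}
Take $g=\diag(\nu,1,\dots,1)$, where $\nu$ generates $\mu^n$. We find that $q-\ep$ divides $2n$ if $n$ is even, and divides $4n$ if $n$ is odd. It remains to exclude the case that $\ep=-$ and both $n$ and $q$ are odd.

In this case take the transvection $gu=u+\delta h(u,v)v$, where $v\neq0$ is isotropic and $\bar\delta=-\delta\neq0$. By \eqref{kappa}, $\kappa=1$. Since $\alpha^n=(\det a)^2$, the scalar $\alpha$ is a square in $\mu$, and likewise for $\beta$ and $\gamma$. So we may assume $a^2=b^2=c^2=1$.

Now $x=gc$ is conjugate to its inverse, so $\tr x=\tr c+\delta h(cv,v)$ lies in $\F_q$. As $h(cv,v)\in\F_q$, this forces $h(cv,v)=0$. Write $v=v_++v_-$ with $cv_\pm=\pm v_\pm$. Then $v_+$ and $v_-$ are isotropic and orthogonal, and $xv_\pm=\pm v_\pm$. Replacing $(a,c)$ by $(-a,-c)$ if needed, we may assume $v_+\neq0$. The operator $N=x^2-1=g(cgc)-1$ is given by
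\[
Nu=2\delta\big(h(u,v_+)v_++h(u,v_-)v_-\big).
\]
Thus $N^2=0$, and $aNa=-N$ because $a$ inverts $x$. The generalized $1$-eigenspace $V_+$ of $x$ is non-degenerate, $a$-invariant, and orthogonal to $v_-$. Hence $NV_+=\langle v_+\rangle$, and so $av_+=\pm v_+$. But then the formula for $N$ gives $aNa=N$ on $V_+$, a contradiction.
\end{proof}

For $\gamma\in\mu$, a \emph{$\gamma$-factorization} of $g$ is an equation $cg=ab$ in $\Gamma$, where $c^2=\gamma$ and $a,b$ are skew. It is \emph{special} if $\det a=\det b=1$. A $(-1)$-factorization expresses $g$ as a product of three skew elements. The next lemma also applies to $\Gamma=\Sp(V)$ with $q$ odd, where $h$ denotes the symplectic form.

\begin{lemma}\label{lift}
Let $q>3$, and let $v$ be a pivot for $g\in\Gamma$. Suppose that $\Gamma$ is unitary and $\overline{h(gv,v)}=\gamma h(gv,v)$, or that $\Gamma$ is symplectic and $\gamma=-1$. Then $\det g'=-\gamma\det g$. If $g'$ has a $\gamma$-factorization, or a special one, then so does $g$.
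\end{lemma}
\begin{proof}
Choose $y\in\F_q^\times$ with $y^2\neq1$. Define $c_1$ on $\langle v,gv\rangle$ by $gv\mapsto yv$ and $v\mapsto\gamma y^{-1}gv$. By hypothesis $c_1$ is an isometry, with square $\gamma$ and determinant $-\gamma$. For any isometry $c'$ of $V'$, the element $x=(c_1\oplus c')g$ stabilizes the flag $\langle v\rangle\subseteq v^\perp$, and induces $y$, $x'=c'g'$, and $y^{-1}$ on its factors. This gives the determinant.

Now let $x'=c'g'=a'b'$ be a $\gamma$-factorization. Let $Y\subseteq V$ and $Y'\subseteq V'$ be the sums of the generalized eigenspaces of $x$ and $x'$ for $y$ and $y^{-1}$. Projection along $v$ is an isometry from $Y^\perp$ onto the orthogonal complement of $Y'$ in $V'$, and it intertwines $x$ and $x'$.

The elements $a',b'$ invert $x'$, so they preserve $Y'$ and its complement. On $Y'$ they interchange the two generalized eigenspaces, and being skew they have determinant $1$ there. So on $Y^\perp$, the element $x$ is a product of two skew isometries with determinants $\det a'$ and $\det b'$. On $Y$, the two generalized eigenspaces of $x$ are totally isotropic and dual to each other. Hence $x|_Y=A\oplus A^{-\top}$ with $A$ a Jordan matrix over $\F_q$, and Lemma \ref{twoskew} applies to it.
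\end{proof}

Let $\ep=-$, and choose $\delta\neq0$ with $\bar\delta=\gamma\delta$. Given a frame $(W,V_0)$, define a non-degenerate sesquilinear form on $W$ by
\[
\Phi(u,w)=\delta^{-1}h(gu,w).
\]
Lemma \ref{lift} applies to $v\in W$ exactly when $\Phi(v,v)\in\F_q^\times$. The element $c$ in \eqref{gc} is unitary when $h(cgu,cw)=h(gu,w)$ for all $u,w\in W$, which says that the form $\Phi(u,Aw)$ is Hermitian. In that case the last diagonal block in \eqref{cg} is similar to $\bar A^{-1}$.

\begin{lemma}\label{stuck}
Let $\ep=-$ and $m=\dim W\geq1$, and suppose that no $v\in W$ has $\Phi(v,v)\in\F_q^\times$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Phi=\theta H$, where $\theta\in\F_{q^2}^\times$ and $H$ is Hermitian.
\item[(b)] $m=2$, and for each $y\in\F_{q^2}^\times$ there is an $A$ with eigenvalues $y,\bar y$ such that $\Phi(u,Aw)$ is Hermitian. Moreover $\det g=\gamma^{-2}\det g_0$.
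\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=H_0+\eta H_1$ and apply Lemma \ref{pencil}. If $H_1$ does not have rank $1$, or if $m=1$, we obtain (a). Otherwise $\Phi$ is zero on the radical of $H_1$, which is a hyperplane. As $\Phi$ is non-degenerate, $m=2$. There is then a basis $w_1,w_2$, with $w_1$ in that radical, in which $\Phi$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&\xi\end{smallmatrix}\right)$. Put $Aw_1=yw_1$ and $Aw_2=\bar yw_2-\bar y\bar\xi w_1$. The form $\Phi(u,Aw)$ has Gram matrix $\left(\begin{smallmatrix}0&y\\ \bar y&0\end{smallmatrix}\right)$, as required. Since $\det A\in\F_q$, comparing determinants in \eqref{cg} gives the last claim.
\end{proof}

The following is the main step.

\begin{proposition}\label{key}
Let $q>5$ and $\gamma\in\mu$. Suppose that $g\in\Gamma$ has a frame $(W,V_0)$ of size $m$ with core $1$, and that $\det g=(-\gamma)^{-m}$. If $V_0\neq0$, suppose also that $\gamma=-1$ and that $n$ or $q$ is even. Then $g$ has a special $\gamma$-factorization.
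\end{proposition}
\begin{proof}
Take $c_0=s_3$ on $V_0$, as in \eqref{quat}. This settles the case $m=0$. For $m\geq1$, it is enough to choose $A$ with $c\in\Gamma$ such that
\begin{itemize}
\item $A$ is similar to a matrix over $\F_q$, and $\gamma A^{-1}B$ is similar to $A^{-1}$;
\item the eigenvalues of $A$, of $A^{-1}$, and of $c_0$ form disjoint sets.
\end{itemize}
Indeed, $cg$ is then similar to $A\oplus A^{-1}\oplus c_0$ by \eqref{cg}, and Lemma \ref{twoskew} and \eqref{quat} apply. Since $q>5$, at least four elements $y\in\F_q^\times$ satisfy $y^4\neq1$. Fix one of them.

Let $\ep=+$, so that $\det(\gamma B)=1$. If $\gamma B$ is a scalar $\nu$, take $A$ to be the companion matrix of $t^m-y$. As $\nu^m=1$, the matrix $\nu A^{-1}$ is cyclic with characteristic polynomial $t^m-y^{-1}$. The polynomials $t^m-y$, $t^m-y^{-1}$, and $t^2+1$ are pairwise coprime, so this $A$ works. If $\gamma B$ is non-scalar and $m\geq3$, apply Theorem \ref{SL}(ii) to $\gamma B$. If it is non-scalar and $m=2$, apply Theorem \ref{SL}(i) with eigenvalues $y,y_1$ and $y^{-1},y_1^{-1}$, where $y_1^4\neq1$ and $y_1\neq y^{\pm1}$.

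Let $\ep=-$. If $\Phi(v,v)\in\F_q^\times$ for some $v\in W$, then $g'$ satisfies the hypotheses with $m-1$ in place of $m$. We are then done by Lemma \ref{lift} and induction. Otherwise Lemma \ref{stuck} applies. In case (b), take $A$ with eigenvalues $\zeta,\bar\zeta$, where $\zeta$ generates $\F_{q^2}^\times$.

In case (a), we have $c\in\Gamma$ whenever $A=\theta S$ with $S$ self-adjoint for $H$. Taking $S=1$ in \eqref{cg} gives $(\theta/\bar\theta)^m=\det(cg)=1$, so $\theta^m\in\F_q$. Every matrix over $\F_q$ is self-adjoint for some non-degenerate symmetric form, and hence for a non-degenerate Hermitian form. All such Hermitian forms are equivalent, so we may take $S$ similar to the companion matrix of $t^m-y\theta^{-m}$. Then $A$ is similar to the companion matrix of $t^m-y$, and both conditions hold.
\end{proof}

The next two lemmas deal with the other determinants which can occur.

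\begin{lemma}\label{linear}
Let $\ep=+$ and let $q>5$ be odd. Suppose that the frame for $g$ given by Lemma \ref{frame} has core $1$.
\begin{enumerate}
\item[(i)] If $\det g=\pm1$, then $g$ is a product of three involutions of $\Gamma$.
\item[(ii)] If $n$ is odd and $\det g=i$, where $i^2=-1$, then $ig$ is a product of three involutions of $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $m=m(g)\geq1$. We take $\gamma=1$ and write $A'=A^{-1}B$. By Theorem \ref{WD}, it is enough to make the matrix \eqref{cg} similar to its inverse. Jordan blocks with eigenvalue $\pm1$ are similar to their inverses, so only the other eigenvalues matter.

(i) Take $c_0=1$, and note that $\det B=\pm1$. If $B$ is non-scalar, Theorem \ref{SL}(i) allows us to make all eigenvalues of $A$ and $A'$ equal to $\pm1$. If $B=\nu$ is scalar and $\nu^m=1$, take the companion matrix used in Proposition \ref{key}. If $B=\nu$ and $\nu^m=-1$, then $\nu$ has order $2k$ for some $k$ dividing $m$. Take $A$ diagonal with entries $\nu,\nu^2,\dots,\nu^k$, each repeated $m/k$ times. Then $A'$ has entries $1,\nu^{-1},\dots,\nu^{1-k}$ with the same multiplicity, and shares no eigenvalue with $A$. In each case $cg$ is similar to its inverse.

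(ii) If $n>2m+1$, then $\rk(g-1)=m$ by Lemma \ref{frame}, so $g$ has at least $n-2m$ Jordan blocks equal to $(1)$. Thus $g=g_1\oplus I$, where $g_1$ has degree $2m+1$ and $\rk(g_1-1)=m$. By Lemma \ref{frame}, $g_1$ also has a frame of size $m$ with core $1$. Since
\[
\begin{pmatrix}i&0\\0&i\end{pmatrix}=\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}0&-i\\i&0\end{pmatrix}\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
we may assume $n=2m+1$. We now use \eqref{gc} for the element $ig$. Its core is $i$ and its determinant is $\pm1$, so $\det B=\pm i$.

If $B$ is non-scalar, take $c_0=-1$. By Theorem \ref{SL}(i), we may give $A$ the eigenvalues $i,1,\dots,1$ and $A'$ the eigenvalues $\pm1,1,\dots,1$. Then $i$ and $-i$ are simple eigenvalues of \eqref{cg}, and the others are $\pm1$.

If $B=\nu$ is scalar, then $\nu$ has order $4k$ and $m=k(2r+1)$ for some $k$ and $r$. Choose $c_0=\pm1$ so that $c_0i=\nu^{-k}$. We may prescribe $A'$ freely, since $A=\nu A'^{-1}$. Take $A'$ diagonalizable, with eigenvalue $\nu^{-j}$ of multiplicity $r+1$ for $0\leq j<k$, and of multiplicity $r$ for $k\leq j<2k$. As $r<m$, we can place its $\nu^{-k}$-eigenspace inside the kernel of the row $\rho$. The lower right block of \eqref{cg} of size $m+1$ is then diagonalizable. The eigenvalues of $A$ are among $\nu,\dots,\nu^{2k}$, so none of them occurs in that block. Thus \eqref{cg} is diagonalizable. Its eigenvalues $\nu^{\pm j}$ both have multiplicity $r+1$ for $1\leq j\leq k$, and both have multiplicity $r$ for $k<j<2k$.
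\end{proof}

\begin{lemma}\label{unitary}
Let $\ep=-$, let $n$ be even, and let $q>5$ with $4\mid q+1$. Suppose that $g$ has a frame of size $m$ with core $1$, that $\rk(g-1)\leq m$, and that $\det g=-1$. Then $g$ is a product of three skew elements.
\end{lemma}
\begin{proof}
Take $\gamma=-1$, and note that $m\geq1$. If $\Phi(v,v)\in\F_q^\times$ for some $v\in W$, then $g'$ satisfies the hypotheses for $m-1$, by \eqref{mult} and Lemma \ref{lift}. So by induction we may assume that Lemma \ref{stuck} applies. Case (b) is excluded by the determinant.

Thus $h((g-1)u,w)$, restricted to $W$, is a non-zero scalar $\theta$ times a Hermitian form. This form vanishes if $u$ or $w$ lies in $\ker(g-1)$, and $V=W\oplus\ker(g-1)$ by the assumption on the rank. So $\theta^{-1}(g-1)$ is self-adjoint on $V$. This gives $(g-1)(g-\nu)=0$, where $\nu=-\theta/\bar\theta$. Since $\det g=-1$, we have $g=\nu I_m\oplus I_{n-m}$ with $\nu^m=-1$. The order of $\nu$ is $2k$ for some $k$ dividing $m$. By \eqref{quat}, it is enough to treat $g=\nu I_k\oplus I_k$.

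Write $g$ as a sum of $k$ copies of $\diag(\nu,1)$ in orthonormal bases. For $1\leq j\leq k$, put $s=(\nu^j+\nu^{1-j})/(\nu-1)$, so that $\bar s=-s$. Choose $t$ with $s\bar s+t\bar t=1$. The matrix
\[
c_j=\begin{pmatrix}s&t\\-\bar t&-s\end{pmatrix}
\]
is unitary and skew. The product $c_j\diag(\nu,1)$ has determinant $\nu$ and trace $\nu^j+\nu^{1-j}$, so its eigenvalues are $\nu^j$ and $\nu^{1-j}$.

With $c=\bigoplus c_j$, the element $x=cg$ has every element of $\langle\nu\rangle\leq\mu$ as a simple eigenvalue. It therefore has an orthonormal eigenbasis, and is inverted by an involution $a$ permuting that basis. If $i\in\mu$ has order $4$, then $x=(ia)(-iax)$ is a product of two skew elements.
\end{proof}

\begin{lemma}\label{small}
Let $q>5$. Every element of $\PSL(3,q)$ or $\PSL^\ep(4,q)$ is a product of three involutions.
\end{lemma}
\begin{proof}
A non-scalar $g\in\SL(3,q)$ has a frame of size $1$. If its core is $z$, then $B=-z^{-1}$. With $\gamma=c_0=1$ and $A=z^{-1}$, the eigenvalues of $cg$ are $z^{-1},z,-1$, so Theorem \ref{WD} applies. Every involution of $\GL(3,q)$ represents an element of $\PSL(3,q)$.

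Let $g\in\SL^\ep(4,q)$. If $m(g)=2$, apply Proposition \ref{key} with $\gamma=-1$. Otherwise $\rk(g-z)\leq1$ for some $z\in\mu$. If $z^4=1$, apply Proposition \ref{key} to $z^{-1}g$. If $z^4\neq1$, then $g=z^{-1}d\oplus zI_2$ with $d=\diag(z^2,z^{-2})$. The matrices $c_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $t=c_1d$ are skew elements of $\SL^\ep(2,q)$. Some skew $s\in\SL^\ep(2,q)$ inverts $t$: use a quaternion subgroup for $q$ odd, and $s=1$ for $q$ even. Then $x=(c_1\oplus t)g=z^{-1}t\oplus zt$ is inverted by $a=\left(\begin{smallmatrix}0&s\\s&0\end{smallmatrix}\right)$. So $x=a\cdot a^{-1}x$ is a product of two skew elements of determinant $1$.
\end{proof}

\begin{theorem}\label{mainA}
Let $q>5$.
\begin{enumerate}
\item[(i)] For $n\geq3$, the group $\PSL(n,q)$ has involution width $3$ if $n\leq4$ or if $q-1$ divides $4n/\gcd(2,n)$. Otherwise it has width $4$.
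\item[(ii)] For $n\geq4$, the group $\PSU(n,q)$ has involution width $3$ if $n=4$ or if $q+1$ divides $\gcd(2,n)n$. Otherwise it has width $4$.
\end{enumerate}
\end{theorem}
\begin{proof}
None of these groups is strongly real, by \cite{TZ}. In view of Theorem \ref{Malcolm}, Proposition \ref{lower}, and Lemma \ref{small}, it remains to show that the divisibility condition gives width at most $3$.

The condition implies that $\mu^n=1$ if $q$ is even, and that $\mu^n\leq\{\pm1\}$ if $n$ is even. If $n$ and $q$ are both odd, it implies that $\ep=+$ and that $|\mu^n|$ divides $4$.

Let $g\in\Gamma$ with $\det g\in\mu^n$, and take the frame of Lemma \ref{frame}. Multiplying $g$ by a scalar, we may assume that the core is $1$, and also that $\det g=1$ if $V_0=0$. If $\det g=1$ and $n$ or $q$ is even, Proposition \ref{key} writes $g$ as a product of three skew elements of determinant $1$.

In all other cases $q$ is odd and $-1\in\mu^n$. So every involution of $\Gamma$ represents an element of $\PSL^\ep(n,q)$. If $\ep=+$, Lemma \ref{linear} finishes the proof. If $\ep=-$, then $n$ is even and $\det g=-1$. Hence $4\mid q+1$, and every skew element is a scalar multiple of an involution. Also $V_0\neq0$, so $m(g)<n/2$ and $\rk(g-1)=m(g)$ by Lemma \ref{frame}. Now Lemma \ref{unitary} applies.
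\end{proof}

\noindent{\bf Remark.} The groups $\PSL(5,11)$, $\PSL(5,13)$, $\PSU(5,9)$, and $\PSU(6,11)$ have widths $3$, $4$, $4$, and $3$ respectively. In $\PSU(5,9)$ the determinant condition \eqref{kappa} gives no obstruction, but the transvections need four involutions.

\section{Symplectic and orthogonal groups}\label{SpO}

For $q$ even, the groups $\Sp(2n,q)$ and $\gO^\pm(2n,q)$ are strongly real by \cite{EN,Gow}, and $\Om^\pm(4n,q)$ is strongly real by \cite{Ra}. For $q$ odd, $\gO^\pm(n,q)$ is strongly real by \cite{Wo}, and $\Om^\pm(8,q)$ is strongly real by \cite[Theorem 8.5]{KT}.

\begin{proposition}\label{symp}
If $q>3$ is odd, every element of $\Sp(2n,q)$ is a product of three skew elements.
\end{proposition}
\begin{proof}
If $g$ has a pivot, use Lemma \ref{lift} and induction on $n$. Otherwise $h(gv,v)=0$ for all $v$, and polarizing gives $g=g^{-1}$. Then $g=I\oplus(-I)$, and \eqref{quat} applies.
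\end{proof}

\begin{proposition}\label{orth}
Let $n\geq7$, and suppose that $q$ is odd, or that $n$ and $q>5$ are even. Then every element of $\Om=\Om^\pm(n,q)$ is a product of three involutions of $\Om$.
\end{proposition}
\begin{proof}
Write $g\in\Om$ as $ab$, where $a,b$ are involutions of the full orthogonal group. They lie in the same coset $\sigma$ of $\Om$, and we may assume $\sigma\neq\Om$. Suppose we have commuting involutions $r,s\in\sigma$, such that $r$ commutes with $a$ and $s$ commutes with $b$. Then
\begin{equation}\label{three}
g=(ar)(rs)(sb)
\end{equation}
is the required factorization.

Let $q$ be odd, so that $\sigma$ is determined by determinant and spinor norm. We may assume $n\neq8$. If $n=7$, we may assume $\det a=-1$, by changing the signs of $a$ and $b$. An involution on a non-degenerate space of dimension at least $3$ has a non-singular eigenvector $u$ such that one of its eigenspaces meets $u^\perp$ in dimension at least $2$. That intersection contains vectors of either square class. So the involution commutes with an involution of any prescribed determinant and spinor norm, which is a product of at most two orthogonal reflections.

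Choose $r\in\sigma$ in this way for $a$. Let $R$ be its $(-1)$-eigenspace, of dimension $j\leq2$, where $j=1$ if $n=7$. The $b$-invariant space $R+bR$ has dimension at most $2j$, and its radical has dimension at most $j$. So it lies in a non-degenerate $b$-invariant subspace of dimension at most $3j$. The orthogonal complement has dimension at least $3$, and we choose $s$ for $b$ inside it.

Now let $q$ be even and $n=2k$, where we may assume that $k$ is odd. Let $Q$ be the quadratic form, with polar form $\beta$. Put $X=\ker(a+1)$ and $Y=\ker(b+1)$; both have dimension at least $k$. As $a\notin\Om$, the symmetric form $\beta((a+1)u,w)$ has odd rank, so it is not alternating. Since $Q((a+1)u)=\beta(au,u)$, there is a non-singular vector $u_0\in(a+1)V=X\cap X^\perp$. Likewise there is a non-singular $w_0\in Y\cap Y^\perp$. If some non-singular vectors $u\in X$ and $w\in Y$ are orthogonal, their reflections may be used in \eqref{three}. Assume there are no such vectors.

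For non-singular $u\in X$, the space $Y\cap u^\perp$ is then totally singular, with complement $\langle w_0\rangle$ in $Y$. So $Y=Y^\perp$, and $Y_0=Y\cap u^\perp$ is the set of singular vectors of $Y$, independent of $u$. By symmetry $X=X^\perp$. The non-singular vectors span $X$, so $Y_0\subseteq X$.

Thus $a$ and $b$ fix the totally singular $(k-1)$-space $Y_0$ pointwise, and the plane $Y_0^\perp/Y_0$ has basis $u_0,w_0$. As $a,b\notin\Om$, they act non-trivially on this plane, and hence as the reflections in $u_0$ and $w_0$. So $g$ has no eigenvalue $1$ on the plane.

It follows that $V=V_1\perp V_2$, where $V_1$ is the generalized $1$-eigenspace of $g$, $\dim V_2=2$, and $Y_0$ is a maximal totally singular subspace of $V_1$. Then $g|_{V_1}=\left(\begin{smallmatrix}I&S\\0&I\end{smallmatrix}\right)$, with $S$ alternating of even size $k-1$. This is an orthogonal sum of involutions of $\Om^+(4,q)$. Hence $g$ is the sum of an involution in $\Om^+(n-6,q)$ and an element of $\Om^\pm(6,q)\cong\PSL^\pm(4,q)$, and Lemma \ref{small} finishes the proof.
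\end{proof}

\section{Exceptional groups}\label{Exc}

Let $\bG$ be a simple adjoint algebraic group in characteristic $p$. Let $F$ be a Steinberg map such that $G=[\bG^F,\bG^F]$ is a simple exceptional group of Lie type over $\F_q$. Throughout this section $q$ is sufficiently large.

Let $g\in G$, and suppose that $\bP$ is an $F$-stable parabolic subgroup opposite to ${}^g\bP$. Let $\bU$ be its unipotent radical, let $\bL=\bP\cap{}^g\bP$, and let $\bZ$ be the center of $\bL$, which is a torus. The group ${}^{g^{-1}}\bP$ is also opposite to $\bP$, so a unique $u\in\bU^F$ conjugates it to ${}^g\bP$. Hence
\[
g=g_0u,\qquad\text{where $g_0\in G$ interchanges $\bP$ and ${}^g\bP$.}
\]
If an involution $c\in G$ also interchanges these two subgroups, then $\ell=cg_0\in\bL^F$.

\begin{lemma}\label{levi}
If $\ell$ is a product of two involutions of $G$ and $C_{\bU^F}(\ell)=1$, then $g$ is a product of three involutions of $G$.
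\end{lemma}
\begin{proof}
The $\bU^F$-class of $\ell$ has $|\bU^F|$ elements and lies in $\ell\bU^F$. So it contains $\ell u=cg$.
\end{proof}

We use two results on opposition. The first is due to B. Leeb and to P. Abramenko and K. Brown; see \cite{AB}.

\begin{theorem}\label{ABthm}
A non-trivial automorphism of a thick spherical building maps some non-empty simplex to an opposite simplex.
\end{theorem}

The second is the classification of domestic collineations in type $E_6$ by J. Parkinson and H. Van Maldeghem \cite{PVM}, applied over $\overline{\F}_p$.

\begin{theorem}\label{PVMthm}
Let $\bG$ have type $E_6$, and suppose that $1\neq g\in\bG$ maps no Borel subgroup to an opposite one. Then $g$ is unipotent of type $A_1$ or $2A_1$, or $g$ is semisimple with centralizer of type $D_5T_1$.
\end{theorem}

\begin{proposition}\label{minusone}
If $\bG$ is not of type $E_6$, then $G$ has involution width at most $3$.
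\end{proposition}
\begin{proof}
Here the Weyl group contains $-1$. The elements of $\bG$ inverting an $F$-stable maximal torus $\bT$ form an $F$-stable coset of $\bT$, and they are involutions since $\bG$ is adjoint. By Lang's theorem and the equality $\bG^F=G\bT^F$, this coset meets $G$. In particular, every semisimple element of $G$ is a product of two involutions.

Given $g\in G$, choose $\bP$ as above and minimal, allowing $\bP=\bG$. Suppose $g_0$ mapped a proper $F$-stable parabolic subgroup $\bQ$ of $\bL$ to an opposite one in $\bL$. Then $g$ would map $\bQ\bU$ to an opposite subgroup of $\bG$, against minimality. By Theorem \ref{ABthm}, $g_0$ acts trivially on the building of $\bL^F$. Automorphisms of $[\bL,\bL]$ commuting with $F$ act faithfully on this building, so $g_0$ centralizes $[\bL,\bL]$.

Let $c\in G$ be an involution inverting an $F$-stable maximal torus of $\bL$. It interchanges $\bP$ and ${}^g\bP$. The element $\ell=cg_0$ acts on $[\bL,\bL]$ as $c$ does, so $\ell^2\in\bZ$. Replacing $c$ by the involution $zc$, with $z\in\bZ^F\cap G$, replaces $\ell^2$ by $z^2\ell^2$. Each root of $\bU$ is non-trivial on $\bZ$, so its order on $\bZ^F\cap G$ tends to infinity with $q$. We may therefore arrange that no root of $\bU$ takes the value $1$ on $\ell^2$. Then $C_{\bU^F}(\ell)=1$.

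If $p$ is odd, then $\ell$ is semisimple. If $p=2$, note that $g_0^2\in\bZ$ is both centralized and inverted by $g_0=c\ell$. So $g_0^4=1$, and then $g_0^2=1$ because $\bZ$ has no element of order $2$. In either case $\ell$ is a product of two involutions, and Lemma \ref{levi} applies.
\end{proof}

\begin{proposition}\label{Esix}
The simple group $G=E_6^\ep(q)$ has involution width at most $3$.
\end{proposition}
\begin{proof}
Every involution of $\bG^F$ lies in $G$, since the index is odd. The simply connected cover of $\bG$ has an $F$-stable subgroup
\[
(\SL_2\times\SL_6)/\langle(-1,-1)\rangle,
\]
whose factors have fixed points $\SL(2,q)$ and $\SL^\ep(6,q)$. Let $1\neq g\in G$.

Suppose first that $g$ maps some Borel subgroup to an opposite one. The Borel subgroups for which this fails form a hypersurface of bounded degree in the flag variety. As $q$ is large, there is an $F$-stable $\bB$ opposite to ${}^g\bB$. Let $\bP\supseteq\bB$ be the parabolic subgroup of type $A_5$, and use the notation above.

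We may take $[\bL,\bL]$ to be the image of $\SL_6$, and $\bZ$ to be the image of a split torus of $\SL_2$. Let $w\in G$ be the image of a skew element of $\SL(2,q)$ inverting this torus. The elements of $\bG^F$ which interchange $\bP$ and ${}^g\bP$ form the coset $w\bL^F$. Conjugation on $[\bL,\bL]$ maps this coset onto $\PGL^\ep(6,q)$. The fibers are cosets of $\bZ^F$, and the elements of a fiber have the same square.

Suppose $s\in\GL^\ep(6,q)$ satisfies $s^2=\gamma\in\mu$ and $\det s=-\gamma^3$. Then $s$ is a scalar multiple of a skew element of $\SL_6(\overline{\F}_p)$. So the fiber over $s$ consists of involutions.

Let $g_1\in\GL^\ep(6,q)$ represent the image of $g_0$. It maps an $F$-stable Borel subgroup to an opposite one, so it has a frame of size $3$. Now $w^{-1}g_0\in G$ lifts to an $F$-fixed element of the simply connected cover, and the square of this lift lies in $\SL(2,q)\SL^\ep(6,q)$. Hence $(\det g_1)^2\in\mu^6$, and so $\det g_1=(-\gamma)^{-3}$ for some $\gamma\in\mu$.

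By Proposition \ref{key}, $g_1$ has a special $\gamma$-factorization $c_1g_1=a_1b_1$. By the previous paragraphs, all elements of the fibers over $a_1$, $b_1$, $c_1$ are involutions. So for every $c$ in the fiber over $c_1$, the element $\ell=cg_0$ is a product of two involutions. The group $\bZ^F\cong\F_q^\times$ acts on the two layers of $\bU$, of dimensions $20$ and $1$, by the scalars $\lambda$ and $\lambda^2$. Thus $C_{\bU^F}(\ell)=1$ for all but at most $22$ choices of $c$, and Lemma \ref{levi} applies.

It remains to treat the elements in Theorem \ref{PVMthm}. The unipotent classes $A_1$ and $2A_1$ have connected centralizers \cite{LS}. So such a $g$ is $\bG^F$-conjugate to the image of a unipotent $g_1\in\SL^\ep(6,q)$ with $\rk(g_1-1)\leq2$. By Lemma \ref{frame} and Proposition \ref{key}, $g_1$ is a product of three skew elements of $\SL^\ep(6,q)$. Multiply these by three skew elements of $\SL(2,q)$ with product $1$. The results are three involutions with product $g$.

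Finally, let $g$ be semisimple with centralizer $D_5T_1$. Consider the torus of $\SL_6$ consisting of the matrices $d\oplus d$, where $d=\diag(x,x,x^{-2})$. Its centralizer is a Levi subgroup of dimension $3+19+24=46$, so has type $D_5T_1$. The torus contains the center of the simply connected cover, so it is the whole center of this Levi subgroup. The Levi subgroup is connected and self-normalizing. By Lang's theorem, $g$ is conjugate to the image of $d\oplus d$ for some $x\in\mu$, where $x^3\neq1$. We may assume $x\neq-1$, since otherwise $g$ is an involution.

Put $s=-1/(x+1+x^{-1})\in\F_q$, and let
\[
c=(1)\oplus\begin{pmatrix}s&t\\t'&-s\end{pmatrix},\qquad tt'=1-s^2,
\]
where $t'=\bar t$ if $\ep=-$. Then $c$ is an involution of $\GL^\ep(3,q)$, and $cd$ has the distinct eigenvalues $x,x^{-1},-1$. So $cd$ is inverted by an involution permuting an eigenbasis, which we take orthonormal if $\ep=-$. Thus $d$ is a product of three involutions of $\GL^\ep(3,q)$, and $d\oplus d$ is a product of three involutions of $\SL^\ep(6,q)$.
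\end{proof}

We now combine Theorem \ref{mainA} with Propositions \ref{symp}, \ref{orth}, \ref{minusone}, and \ref{Esix}, using the standard isomorphisms between classical groups of small dimension.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. Let $G$ be a finite simple group of Lie type over $\F_q$, other than $\PSU(3,q)$. Assume $q>5$ if $G$ is classical, and $q\geq q_0$ if $G$ is exceptional. Then $G$ has involution width $4$ if and only if:
\begin{enumerate}
\item[(i)] $G\cong\PSL(n,q)$, where $n\geq5$ and $q-1$ does not divide $4n/\gcd(2,n)$, or
\item[(ii)] $G\cong\PSU(n,q)$, where $n\geq5$ and $q+1$ does not divide $\gcd(2,n)n$.
\end{enumerate}
In every other case, the width is $2$ if $G$ is strongly real, and $3$ if it is not.
\end{theorem}

This does not quite finish the problem for all finite simple groups. We have not made $q_0$ explicit, so finitely many exceptional groups remain. For classical groups with $q\leq5$, Proposition \ref{lower} still gives width $4$ in cases (i) and (ii), but we have not proved the converse. Our constructions use eigenvalues in $\F_q$ which are not fourth roots of unity, and the count in Lemma \ref{frame} needs $q>5$. We do not know whether further groups of width $4$ occur in large rank over these four fields.

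\end{document}
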